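# Nearest-Neighbor Lattice Gases with Prescribed Cross-Diffusion Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which diffusion systems can be produced by symmetric nearest-neighbor exchanges of particles on a lattice. The mobility of such a lattice gas is a continuous, symmetric, positive definite tensor function of the densities. We prove that on compact sets of positive densities there is no other restriction, in any dimension and for any number of species. The construction writes the target mobility as a sum of rank-one tensors and implements each term by a locked sequence of exchanges. An iteration then removes the error exactly. The resulting rates are translation invariant, continuous and strictly positive, and they do not depend on the size of the system. Using relative entropy, we show that the particle densities converge to classical solutions of the prescribed equation. Applications include the Maxwell–Stefan equations with arbitrary friction coefficients.

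## 1. Introduction

### 1.1. Motivation

Diffusion in a mixture of $n+1$ components that fill space is often modeled by

$$
\partial_t\rho=\operatorname{div}\big(M(\rho)\nabla\lambda(\rho)\big),\qquad \lambda_a(\rho)=\log(\rho_a/\rho_0). \tag{1.1}
$$

Here $\rho=(\rho_1,\dots,\rho_n)$ are volume fractions and $\rho_0=1-\sum_{a\ge1}\rho_a$. The mobility $M(\rho)$ is a linear operator on $(\mathbb R^n)^d$. Thermodynamics asks that it be symmetric, by the Onsager relations, and positive definite. Within these constraints it is chosen on phenomenological grounds.

The theory of hydrodynamic limits starts from a particle system and finds its equation. The inverse problem is to start from the equation and find a particle system. Bruna and Chapman [5] raised this question for lattice models of mixtures. Nahum [14] posed it for general diffusion equations and answered it for one species with a scalar coefficient.

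Systems present two difficulties. First, explicit coefficients usually come from gradient models, whose currents are differences of local functions. A nearest-neighbor gradient model leads to an equation $\partial_t\rho=\sum_i\partial_i^2h_i(\rho)$, and most systems (1.1) are not of this form. For other models the mobility is defined by an infinite-dimensional variational problem. Second, one exchange moves two particles along one axis, whereas $M$ may couple all species and all directions. Such couplings must be created by correlations between successive exchanges. The aim of this paper is to show that these correlations can be designed freely.

### 1.2. Main Results

We consider translation invariant exchange dynamics on $\mathbb Z^d$ that are reversible for all homogeneous product measures. For every $d\ge1$ and $n\ge1$ we prove the following.

1. On a compact set of positive densities, the mobilities of these dynamics are exactly the continuous, symmetric, positive definite tensor fields (Theorem 2.1).
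2. Rates of finite range give a dense set of such fields. At any one density they give every symmetric positive definite tensor.
3. For every system (1.1) with a $C^1$ mobility and every compact set of positive densities, one fixed lattice gas reproduces all classical solutions with values in that set (Corollary 2.3).

In the first and third statements only neighbors are exchanged, but the rates depend continuously on the whole configuration. In general this dependence cannot be of finite range (Remark 2.4). We make no claim about solutions that have lost regularity.

### 1.3. Relation to Other Works

The closest earlier result is Nahum's theorem [14] that every positive, continuous, bounded function is the diffusion coefficient of a one-species gradient model. Its proof uses the entropy method of [8], while our limit theorem concerns classical solutions. The present paper treats systems and full tensors, which gradient models cannot reach.

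Particular cross-diffusion systems have been obtained from lattice models by formal closures [3, 22]. Others have been derived rigorously from interactions that are rescaled with the number of particles [6]. Here the interaction is fixed.

Our proof of the hydrodynamic limit follows the nongradient method of Varadhan [19] and Quastel [15]. As in Funaki, Uchiyama and Yau [7], it places a corrector in Yau's relative entropy [21], and as in [9] it retains the dissipation term. Bannai and Sasada [1] proved the underlying decomposition of forms for several species in $d\ge2$. We include a short proof of the version we need, valid also for $d=1$, using an orthogonal expansion of the kind found in [16].

The new part is the construction of the rates. Decompositions into integer rank-one matrices go back to Motzkin and Wasow [13]. Assigning a jump channel to each rank-one term is a way to discretize a single diffusion [4, §2.7]. To perform such jumps by nearest-neighbor exchanges, we use von Neumann's fair bits [20] and a record-and-erase step in the manner of Bennett [2]. Theorem 2.1 is analogous to the result of Milton and Cherkaev [12] on realizable elasticity tensors, although our medium has no fixed microstructure.

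### 1.4. Organization of Paper

- **Section 2** states the theorems and constructs the rates for a rank-one mobility.
- **Section 3** gives examples.
- **Section 4** analyzes the mobility and proves Theorem 2.1.
- **Section 5** proves the hydrodynamic limit.
- **Section 6** summarizes and lists open questions.

## 2. Constructions

### 2.1. Admissible Rates

Let $\Omega=\{0,\dots,n\}^{\mathbb Z^d}$ with the product topology. Type $0$ may be viewed as a vacancy. Set $\xi_x=(\mathbf 1\{\eta_x=a\})_{a=1}^n$, and let $\bar\xi^\ell$ be the average of $\xi_x$ over $[-\ell,\ell]^d$. A function is *local* if it depends on finitely many sites. Translations act by $\tau_xf(\eta)=f(\eta_{x+\cdot})$.

For a bond $b=(x,i)=\{x,x+e_i\}$, let $\eta^b$ be $\eta$ with the two entries exchanged, and put $\nabla_bf(\eta)=f(\eta^b)-f(\eta)$. For a $d$-tuple of functions $g=(g_i)$ we write $g_{(x,i)}=\tau_xg_i$.

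We call $c=(c_1,\dots,c_d)$ *admissible* if it satisfies

- **(R1) regularity:** each $c_i$ is continuous and strictly positive on $\Omega$;
- **(R2) symmetry:** $c_b(\eta^b)=c_b(\eta)$ for all $b$ and $\eta$.

The rates have *finite range* if each $c_i$ is local. The generator of the lattice gas is $\sum_bc_b\nabla_b$.

Let $\Delta=\{\rho:\rho_0,\dots,\rho_n>0\}$. For $\rho\in\bar\Delta$, let $\pi_\rho$ be the product measure with density $\rho$, and $E_\rho$ its expectation. The matrix $\chi(\rho)=\operatorname{diag}\rho-\rho\rho^T$ acts on $(\mathbb R^n)^d$ componentwise.

A *form* is a $d$-tuple $\omega$ with $\omega_b(\eta^b)=-\omega_b(\eta)$. Square integrable forms make up a Hilbert space $\mathcal H_\rho$ with

$$\langle\omega,\omega'\rangle_\rho=\tfrac12\sum_iE_\rho[\omega_i\omega_i'] .$$

For $p\in(\mathbb R^n)^d$ and local $f$, define the forms

$$\omega^p_i=p_i\cdot(\xi_0-\xi_{e_i}),\qquad (Df)_i=\sum_x\nabla_{(0,i)}\tau_xf .$$

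Thus $(\omega^p+Df)_b=\nabla_bU$ for the formal sum

$$U=X_p+\sum_x\tau_xf,\qquad X_p=\sum_{x,i}x_i\,p_i\cdot\xi_x, \tag{2.1}$$

whose increments under finite rearrangements are well defined. The *mobility* of $c$ is the symmetric operator given by the Green–Kubo variational formula [18]

$$
\boxed{\;p\cdot M^c(\rho)p=\inf_{f\text{ local}}\big\langle\omega^p+Df,\;c\,(\omega^p+Df)\big\rangle_\rho\;} \tag{2.2}
$$

where $c$ multiplies componentwise. The right side is concave, nondecreasing and homogeneous of degree one in $c$.

### 2.2. Realizable Mobilities

**Theorem 2.1 (Characterization).** *Let $K\subset\Delta$ be compact. An operator-valued map $M$ on $K$ equals $M^c|_K$ for some admissible $c$ if and only if $M$ is continuous, symmetric and positive definite. Every such $M$ is a uniform limit of mobilities of admissible rates of finite range. If $K$ is a point, then $c$ can be taken of finite range.*

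On the discrete torus of side $N$, define the rate of $(x,i)$ by evaluating $c_i$ at the configuration equal to $\eta_{x+y}$ for $|y|_\infty\le N/3$ and to $0$ elsewhere. These rates still satisfy (R2). Let $\mu_t^N$ be the law of the process at time $N^2t$.

**Theorem 2.2 (Hydrodynamic Limit).** *Let $c$ be admissible. Let $\rho\in C^2([0,t_*]\times\mathbb T^d;\Delta)$ solve (1.1) with $M=M^c$, and suppose $M^c$ is $C^1$ near the range of $\rho$. Let $\nu_t^N$ be the product measure with density $\rho(t,x/N)$ at $x$. If the relative entropy satisfies $H(\mu_0^N|\nu_0^N)=o(N^d)$, then*

$$\sup_{t\le t_*}H(\mu_t^N|\nu_t^N)=o(N^d).$$

*In particular, $N^{-d}\sum_x\varphi(x/N)\xi_x\to\int\varphi(u)\rho(t,u)\,du$ in $\mu_t^N$-probability for every continuous $\varphi$.*

Applying Theorem 2.1 to a compact neighborhood of $K$ gives the solution of the inverse problem.

**Corollary 2.3.** *Let $M$ be $C^1$, symmetric and positive definite on $\Delta$, and let $K\subset\Delta$ be compact. There are admissible rates for which the conclusion of Theorem 2.2 holds for every $C^2$ solution of (1.1) with values in $K$.*

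**Remark 2.4.** The admissible rates of finite range are a countable union of compact sets, and $c\mapsto M^c|_K$ is continuous in the uniform norms. If $K$ is infinite, their mobilities therefore form a meager set, so finite range cannot be required in Theorem 2.1. Nor can $K$ be replaced by $\Delta$, since (4.1) below forces $M^c$ to degenerate like $\chi$ at the boundary.

### 2.3. A Device for a Rank-One Mobility

Fix $v\in(\mathbb Z^n)^d\setminus\{0\}$ and a large integer $L$. We build rates that perform a collective jump with displacement $Lv$.

**Segments.** For each $(i,a)$ take $|v_{i,a}|$ lattice segments $[x,x+Le_i]$. All segments are disjoint and lie in $\{x_1<0\}$. Such a segment is *loaded* if its ends hold $(a,0)$ when $v_{i,a}>0$, or $(0,a)$ when $v_{i,a}<0$. The *tag* is present if $(\eta_0,\eta_{e_1})=(1,0)$. Let $I$ be the event that the tag is present and all segments are loaded. Its probability $m_v(\rho)=\pi_\rho(I)$ is positive on $\Delta$ and independent of $L$.

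Let $\eta^\kappa$ be obtained by exchanging the two ends of every segment. On $I$,

$$X_p(\eta^\kappa)-X_p(\eta)=L\,p\cdot v. \tag{2.3}$$

We write $\kappa$ as a sequence of nearest-neighbor exchanges $b_1,\dots,b_r$, with $r=O(L)$. On each segment in turn, one *sweep* of $L$ exchanges carries the first end forward. A second sweep of $L-1$ exchanges carries the other end back.

**Register.** Put

$$s_1=\lceil\log_22r\rceil,\qquad s_2=\lceil6\log_2L\rceil,\qquad s=3+s_1+s_2 .$$

The register consists of $s^2$ pairs $\{4^je_1,(4^j+1)e_1\}$ with $j\ge1$. When several devices are used, they receive disjoint sets of exponents $j$.

If at least $s$ pairs hold unequal types, the first $s$ of these define bits $w_1,\dots,w_s$. A bit is $0$ if its pair is in increasing order and $1$ otherwise. Exchanging such a pair flips its bit and changes no other bit. Under $\pi_\rho$, given all remaining information, the bits are independent and fair. A configuration is *ready* if the bits are defined and the tag is present.

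We call $w_1$ the *switch*. The next two bits are the *flag*, the next $s_1$ are the *clock*, and the last $s_2$ are the *guard*.

**Tracks.** Fix a simple cycle $C_0=0,C_1,\dots,C_{2r}=C_0$ in the cube $\{0,1\}^{s_1}$. One is obtained by joining two parallel copies of a path with $r$ vertices in $\{0,1\}^{s_1-1}$.

From each ready $\eta\in I$ with $w=0$ we define a path of exchanges to $\eta^\kappa$, called a *track*. Let $\zeta^k$ be the contents of the segments after $b_1,\dots,b_k$. Let $u_k=10$ if the entries of $\zeta^{k-1}$ on $b_k$ are in nondecreasing order, and $u_k=01$ otherwise. The track first sets the switch to $1$. For $k=1,\dots,r$ it then changes (clock, flag, segments) by

$$
\begin{aligned}
(C_{2k-2},00,\zeta^{k-1})&\to(C_{2k-2},u_k,\zeta^{k-1})\to(C_{2k-2},u_k,\zeta^k)\\
&\to(C_{2k-1},u_k,\zeta^k)\to(C_{2k-1},00,\zeta^k)\to(C_{2k},00,\zeta^k).
\end{aligned}
$$

The second arrow is omitted if $\zeta^k=\zeta^{k-1}$. Finally the track resets the switch.

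An interior configuration determines its track and its position on that track. Indeed, the clock and flag determine the position up to two ambiguities. Comparing the flag with the entries on $b_k$ tells whether that exchange has been made. The first and last interior configurations are distinguished by whether the segments are loaded.

**Rates.** Let $h_b(\eta)$ be the sum of the following two contributions.

- *Track rate:* $2^s|\gamma|/L^2$ if $\{\eta,\eta^b\}$ is an edge of a track $\gamma$, where $|\gamma|\le5r+2$ is its length.
- *Reset rate:* $2^j/L$ if $\eta$ is ready, $b$ carries the bit $w_j$, and $w_1=\dots=w_{j-1}=0$.

Only $O(L)$ of the functions $h_b$ are nonzero. Each is local and satisfies $h_b(\eta^b)=h_b(\eta)$. The tracks are traversed much faster than other exchanges can disturb them. The reset rates give cheap access to their very rare endpoints.

For a finite family $h=(h_b)$, define a $d$-tuple by $[h]_i=\sum_x\tau_{-x}h_{(x,i)}$. The rates $[h]$ place a copy of the device at every site. For any tuple $g$,

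$$\sum_iE_\rho\big[[h]_i\,g_i\big]=\sum_bE_\rho[h_bg_b].$$

**Proposition 2.5 (Accuracy of the Devices).** *Fix $\varepsilon,\Theta>0$, a compact $K\subset\Delta$, and nonzero integer vectors $v^1,\dots,v^J$ with devices $h^1,\dots,h^J$. Let $c=\varepsilon+\sum_k\theta_k[h^k]$. As $L\to\infty$,*

$$M^c(\rho)\to\varepsilon\chi(\rho)+\sum_k\theta_k\,m_{v^k}(\rho)\,v^k\otimes v^k$$

*uniformly in $\rho\in K$ and $\theta\in[0,\Theta]^J$.*

The proof is given in §4.3.

## 3. Examples & Applications

### 3.1. Maxwell–Stefan Equations

Let $f_{ab}=f_{ba}>0$ be $C^1$ functions of $\rho$. The Maxwell–Stefan system is

$$\partial_t\rho_a+\operatorname{div}j_a=0,\qquad -\nabla\rho_a=\sum_{b\ne a}f_{ab}(\rho_bj_a-\rho_aj_b),\qquad\sum_{a=0}^nj_a=0 .$$

Eliminate $j_0$ and define a symmetric operator $F$ by

$$j\cdot F(\rho)j=\sum_{0\le a<b\le n}f_{ab}\,\rho_a\rho_b\,|j_a/\rho_a-j_b/\rho_b|^2 .$$

It is positive definite, because equal velocities with zero total flux must vanish. Dividing the $a$th flux relation by $\rho_a$ and subtracting the one for $a=0$ gives $Fj=-\nabla\lambda$. Hence Corollary 2.3 applies with $M=F^{-1}$, in every dimension and for any number of species.

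### 3.2. Size Exclusion with Unequal Exchange Coefficients

For constants $k_{ab}=k_{ba}>0$, the system

$$\partial_t\rho_a=\operatorname{div}\sum_{b\ne a}k_{ab}(\rho_b\nabla\rho_a-\rho_a\nabla\rho_b)$$

is obtained formally in [3]. It has the form (1.1) with

$$p\cdot Mp=\sum_i\sum_{a<b}k_{ab}\,\rho_a\rho_b\,(p_{i,a}-p_{i,b})^2,\qquad p_{i,0}=0,$$

so Corollary 2.3 applies. The one-form $\sum_bk_{ab}(\rho_b\,d\rho_a-\rho_a\,d\rho_b)$ has exterior derivative $2\sum_{b\ge1}(k_{ab}-k_{a0})\,d\rho_b\wedge d\rho_a$. Thus no gradient model gives this system unless all $k_{ab}$ agree.

### 3.3. Anisotropic Diffusion of One Species

Let $n=1$, and let $A(\rho)$ be any $C^1$ symmetric positive definite $d\times d$ matrix. Taking $M=\rho(1-\rho)A$ realizes $\partial_t\rho=\operatorname{div}(A(\rho)\nabla\rho)$. The principal axes of $A$ may rotate with the density, although particles jump only along the coordinate axes.

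## 4. Analysis of the Mobility

### 4.1. An Orthogonal Decomposition

A *cycle* is a finite family $z=(z_b)$ of local functions such that $z_b(\eta^b)=-z_b(\eta)$ and $\sum_bz_b=0$. Then $[z]$ is a form. For every $\rho\in\bar\Delta$,

$$\langle\omega^p,\omega^q\rangle_\rho=p\cdot\chi q,\qquad\langle\omega^q,Df\rangle_\rho=0,\qquad\langle[z],\omega^p+Df\rangle_\rho=0 .$$

The first identity is immediate. The second holds because the sum $-\sum_{x,i}E_\rho[\omega^q_i\,\tau_xf]$ telescopes. For the third, truncate $U$ in (2.1) far from the origin and use

$$\tfrac12\sum_bE_\rho[z_b\nabla_bU]=-E_\rho\Big[U\sum_bz_b\Big]=0 .$$

The first two identities give

$$(\min c)\,\chi\le M^c\le(\max c)\,\chi. \tag{4.1}$$

We use a theorem of Soardi [17] (see [11, Chapter 9]). If two connected graphs of bounded degree are roughly isometric, and every harmonic function of finite energy on one is constant, then the same holds on the other. Multiple edges are allowed. The lattice $\mathbb Z^m$ has this property, since the increments of such a function are harmonic and square summable, hence zero.

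**Lemma 4.1.** *For $\rho\in\Delta$, the forms $\omega^q+Df+[z]$ are dense in $\mathcal H_\rho$.*

*Proof.* Let $\omega$ be orthogonal to all these forms. Choose an orthonormal basis $\phi_0=1,\phi_1,\dots,\phi_n$ for one site. For finitely supported $A\in\Omega$, put

$$\Phi_A=\prod_x\phi_{A_x}(\eta_x),\qquad\hat\omega_b(A)=E_\rho[\omega_b\Phi_A].$$

These coefficients are translation invariant and satisfy $\hat\omega_b(A^b)=-\hat\omega_b(A)$. Also $\sum_{i,A}\hat\omega_{(0,i)}(A)^2<\infty$. We show that they all vanish.

A closed path $A_0,\dots,A_m=A_0$ with $A_k=A_{k-1}^{b_k}$ gives the cycle

$$z_b=\sum_{k:\,b_k=b}(\Phi_{A_{k-1}}-\Phi_{A_k}).$$

Orthogonality to $[z]$ says that $\sum_k\hat\omega_{b_k}(A_{k-1})=0$. Hence $\hat\omega_b(A)=F(A^b)-F(A)$ for some function $F$. Orthogonality to $D\Phi_A$ says that $\sum_b\hat\omega_b(A)=0$, so $F$ is harmonic.

If $A=0$, its coefficients vanish by antisymmetry. If $A$ has one nonzero entry, they vanish by orthogonality to the forms $\omega^q$.

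Now fix a list of $k\ge2$ nonzero labels. Regard $F$ as a function on the connected graph $Y_k$ of $k$-tuples of distinct sites, with edges given by exchanges. By translation invariance, the increment of $F$ under a shift by $e_i$ is constant on $Y_k$. If the $k$ sites are far apart, this shift takes $k$ exchanges. The corresponding coefficients tend to zero with the separation, by square summability. So the constant is zero.

Thus $F$ is a harmonic function of finite energy on $Y_k/\mathbb Z^d$. This graph has bounded degree. It is roughly isometric to $\mathbb Z^{d(k-1)}$, because every tuple is within bounded distance of $Y_k$, and two elements of $Y_k$ at bounded distance are joined by boundedly many exchanges. By Soardi's theorem $F$ is constant, and so $\omega=0$. ∎

### 4.2. Continuity

Put $Q(\rho)=\chi(\rho)^{-1}M^c(\rho)$. Let $\omega^*_p$ be the minimizer in (2.2) over the closure of $\{\omega^p+Df\}$. Then $c\,\omega^*_p$ is orthogonal to every $Df$, and so

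$$\langle\omega^{p'},c\,\omega_p^*\rangle_\rho=\langle\omega_{p'}^*,c\,\omega_p^*\rangle_\rho=p'\cdot M^cp .$$

Lemma 4.1 now gives

$$c\,\omega^*_p-\omega^{Q(\rho)p}\in\overline{\{[z]:z\text{ a cycle}\}} . \tag{4.2}$$

**Lemma 4.2.** *Let $c^j$ and $c$ be admissible with common positive upper and lower bounds. If $\rho^j\to\rho\in\Delta$ and $E_{\rho^j}|c^j-c|\to0$, then $M^{c^j}(\rho^j)\to M^c(\rho)$.*

*Proof.* Fixing $f$ in (2.2) gives the upper bound on the limit. For the lower bound, let $\beta=\omega^q+[z]$. The inequality $\langle\omega,c^j\omega\rangle\ge2\langle\omega,\beta\rangle-\langle\beta,\beta/c^j\rangle$ yields

$$p\cdot M^{c^j}(\rho^j)p\ge2\,p\cdot\chi(\rho^j)q-\langle\beta,\beta/c^j\rangle_{\rho^j}.$$

Let $j\to\infty$ with $\beta$ fixed. Then take $q=Q(\rho)p$ and let $\beta\to c\,\omega_p^*$, using (4.2). The right side tends to $p\cdot M^c(\rho)p$. ∎

In particular $M^c$ is continuous. With (4.1), this proves the necessity in Theorem 2.1.

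We record one more consequence. Let $c(\sigma,\cdot)$ be admissible and jointly continuous in $(\sigma,\eta)\in\bar\Delta\times\Omega$. Then $c(\bar\xi^\ell,\cdot)$ is admissible for $\ell\ge1$, and

$$\sup_{\rho\in K}\big|M^{c(\bar\xi^\ell,\cdot)}(\rho)-M^{c(\rho,\cdot)}(\rho)\big|\to0\qquad(\ell\to\infty). \tag{4.3}$$

This follows by applying Lemma 4.2 and the law of large numbers along convergent sequences in $K$. The same argument gives uniformity in an additional compact parameter.

### 4.3. Accuracy of the Devices

*Proof of Proposition 2.5.* Fix $|p|=1$. Constants below are independent of $L$, $p$, $\theta$ and $\rho\in K$. For $U$ as in (2.1), the functional in (2.2) equals

$$\varepsilon\,p\cdot\chi p+\varepsilon\|Df\|_\rho^2+\sum_k\theta_k\mathcal E_k(U),\qquad\mathcal E_k(U)=\tfrac12\sum_bE_\rho\big[h^k_b(\nabla_bU)^2\big]. \tag{4.4}$$

*Step 1: A corrector for one device.* Suppose $\eta'$ is reached after $j$ steps on a track $\gamma$ of device $k$ that starts at $\eta$. Define

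$$f_k(\eta')=\frac j{|\gamma|}\,L\,p\cdot v^k-\big(X_p(\eta')-X_p(\eta)\big).$$

Set $f_k=0$ off the tracks. This is well defined, since the interiors of tracks are disjoint and the formula vanishes at both endpoints by (2.3). The function $f_k$ depends on $O(L)$ sites and satisfies $|f_k|\le CL$. It vanishes unless the configuration is ready, the switch is $1$ and the guard is $0$.

Along each edge of $\gamma$, the increment of $X_p+f_k$ is $Lp\cdot v^k/|\gamma|$. Exchanges preserve $\pi_\rho$, and the starting configurations have probability at most $2^{-s}m_{v^k}(\rho)$. So the tracks contribute at most $m_{v^k}(\rho)(p\cdot v^k)^2$ to $\mathcal E_k(X_p+f_k)$.

The reset rates have total mean at most $2s/L$. A reset edge with $j\ge2$ has switch $0$ at both ends and does not change $f_k$. For $j=1$ the rate is $2/L$, and $f_k$ changes only if the guard is $0$. Hence

$$\mathcal E_k(X_p+f_k)\le m_{v^k}(\rho)(p\cdot v^k)^2+Cs/L+CL\,2^{-s_2}. \tag{4.5}$$

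*Step 2: Interference between devices.* Take $f=\sum_kf_k$. For a given bond, only $O(L)$ of the terms $\nabla_b\tau_yf_{k'}$ are not identically zero. Each is bounded by $CL$ and vanishes unless the guard of the copy $(k',y)$ is $0$ in $\eta$ or in $\eta^b$. Therefore

$$\|Df\|_\rho^2\le CL^42^{-s_2}\to0 .$$

We need the same estimate with the weight $h^k_b$, for the terms with $(k',y)\ne(k,0)$. The terms $(k,\pm e_1)$ vanish wherever $h_b^k\neq0$, since the two tags are incompatible in both $\eta$ and $\eta^b$.

Any other copy has at most three register pairs that meet the register of $(k,0)$. This is because a nonzero difference $4^j-4^{j'}$ determines $(j,j')$. At most two more of its pairs meet $b$. Conditionally on the register of $(k,0)$, its guard is therefore $0$ with probability at most $2^{5-s_2}$, both in $\eta$ and in $\eta^b$.

Moreover, $h^k_b$ is bounded by the following function of the register of $(k,0)$, taken to be zero when the bits are undefined:

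$$C2^sL^{-1}\mathbf 1\{\text{guard}=0\}+L^{-1}\sum_j2^j\,\mathbf 1\{w_1=\dots=w_{j-1}=0\}.$$

Its mean is at most $C$, since $2^{s-s_2}\le CL$. Summing over the $O(L)$ bonds of the device gives

$$\mathcal E_k(U-X_p-f_k)\le CL^52^{-s_2}\le C/L .$$

With (4.4), (4.5) and the triangle inequality for $\mathcal E_k^{1/2}$, this proves the upper bound.

*Step 3: No corrector cancels the long jump.* For the lower bound, (4.4) and the upper bound allow us to consider only $f$ with $\|Df\|_\rho\le C$. Fix a device and drop the index $k$. Write $\nabla_\kappa U=U(\eta^\kappa)-U(\eta)$. Summing over the $r$ exchanges gives $\|\nabla_\kappa U\|_{L^2}\le CL$. We claim that

$$E_\rho[\mathbf 1_I\nabla_\kappa U]=m_v(\rho)\,L\,p\cdot v+O(\sqrt L). \tag{4.6}$$

The main term comes from $X_p$. The $j$th exchange adds $E_\rho[\mathbf 1_{I_j}(Df)_{b_j}]$, where $I_j$ is the image of $I$ under the preceding exchanges.

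Consider a forward sweep along $e_i$ that carries type $a$ from the successive sites $y_j$. During this sweep $I_j=\{\eta_{y_j}=a\}\cap I'$, where $I'$ is one fixed event involving at most $C$ sites. So the sweep contributes

$$E_\rho\Big[\mathbf 1\{\eta_0=a\}\,(Df)_i\sum_j\tau_{-y_j}\mathbf 1_{I'}\Big].$$

Each term of the inner sum is independent of all but $C$ others. Replacing the sum by its mean therefore costs $O(\sqrt L)$. What remains is a multiple of $E_\rho[\mathbf 1\{\eta_0=a\}(Df)_i]$. By antisymmetry this equals $\langle\omega^q,Df\rangle_\rho=0$ for a suitable $q$. Backward sweeps are treated in the same way, and the number of sweeps is fixed. This proves (4.6).

*Step 4: Lower bound.* Let $\mathcal R$ be the set of ready configurations. For $\eta\in\mathcal R$, let $\eta^\circ$ be $\eta$ with all bits set to $0$. The Cauchy–Schwarz inequality along each track gives

$$E_\rho\big[\mathbf 1_{I\cap\mathcal R}\,(\nabla_\kappa U)(\eta^\circ)^2\big]\le L^2\,\mathcal E(U).$$

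To pass from $\eta$ to $\eta^\circ$, reset the bits in the order $1,\dots,s$. Before step $j$, the law on $\mathcal R$ has density $2^{j-1}\mathbf 1\{w_1=\dots=w_{j-1}=0\}$ with respect to $\pi_\rho$. This is $L/2$ times the reset rate. Hence

$$E_\rho\big[\mathbf 1_{\mathcal R}\,(U(\eta^\circ)-U(\eta))^2\big]\le sL\,\mathcal E(U).$$

The map $\kappa$ preserves $\pi_\rho$ and $\mathcal R$, and it commutes with resetting. Thus

$$\|\mathbf 1_{I\cap\mathcal R}\nabla_\kappa U\|_{L^2}\le\big(L+2\sqrt{sL}\big)\,\mathcal E(U)^{1/2}.$$

Since there are $s^2$ pairs, $\pi_\rho(I\setminus\mathcal R)\to0$ uniformly on $K$. Combining the last display with (4.6) and $\|\nabla_\kappa U\|_{L^2}\le CL$, we obtain

$$m_v|p\cdot v|\le(1+o(1))\,m_v^{1/2}\,\mathcal E(U)^{1/2}+o(1).$$

So $\mathcal E(U)\ge m_v(p\cdot v)^2-o(1)$. Substituting this in (4.4) completes the proof. ∎

### 4.4. Removal of the Error

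*Proof of Theorem 2.1.* It remains to prove sufficiency. We use the operator norm for tensors and the maximum norm on $\mathbb R^J$.

*Step 1: Rank-one decomposition.* Choose $\varepsilon>0$ such that $M-\varepsilon\chi$ is positive definite on $K$. The tensors $v\otimes v$ with integer $v$ generate a convex cone that is dense in the positive semidefinite cone. So each positive definite tensor is interior to the cone generated by finitely many of them. By compactness, one list $v^1,\dots,v^J$ serves for all values of $M-\varepsilon\chi$. The map

$$T_\rho\theta=\sum_k\theta_k\,m_{v^k}(\rho)\,v^k\otimes v^k$$

is then onto the symmetric tensors. It has a continuous right inverse $R_\rho$, with $\|R_\rho\|\le B$ on $K$.

For each $\rho$, the equation $T_\rho\theta=M(\rho)-\varepsilon\chi(\rho)$ has a solution with positive entries. Using $R_\rho$ locally and a partition of unity, we obtain a continuous positive solution $\theta^0(\rho)$. Extend it continuously to $\bar\Delta$, with all entries at least $3\theta_*$ for some $\theta_*>0$.

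*Step 2: An almost affine family.* Let $\vartheta:\Omega\to\mathbb R^J$ be continuous and invariant under the exchanges $(0,i)$, with $\|\vartheta\|_\infty\le2\theta_*$. Define admissible rates

$$c^\vartheta=\varepsilon+\sum_k\big(\theta^0_k(\bar\xi^\ell)+\vartheta_k\big)[h^k],$$

and denote their mobility by $M[\vartheta]$. Put $C_1=3(1+\max_K|M|)/\theta_*$. Fix $\delta\in(0,1)$ with

$$2B\delta\le\theta_*,\qquad2\delta+4C_1B\delta\le\theta_*/(4B).$$

Choose $L$ by Proposition 2.5, and then $\ell$ by (4.3), so that on $K$

$$|M[y]-M-T_\rho y|\le\delta\qquad\text{for all constants }|y|\le\theta_* . \tag{4.7}$$

All coefficients in $c^\vartheta$ are at least $\theta_*$, so

$$c^\vartheta\le\big(1+\|\vartheta-\vartheta'\|_\infty/\theta_*\big)\,c^{\vartheta'} .$$

By monotonicity and homogeneity, $M[\vartheta]\le3M[0]$ and $|M[\vartheta]-M[\vartheta']|\le C_1\|\vartheta-\vartheta'\|_\infty$. Hence, whenever $\|\vartheta\|_\infty\le2B\delta$,

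$$|M[\vartheta+y]-M[\vartheta]-T_\rho y|\le|y|/(4B) \tag{4.8}$$

for all constants with $|y|=\theta_*$.

The same bound holds for $|y|\le\theta_*$. Indeed, for $|y|=\theta_*$ the function $g(t)=p\cdot M[\vartheta+ty]p$ is concave on $[-1,1]$. For $0<t\le1$, the quotient $(g(t)-g(0))/t$ therefore lies between $g(1)-g(0)$ and $g(0)-g(-1)$. Both are controlled by (4.8) at $\pm y$.

*Step 3: Iteration.* We construct local functions $\vartheta^j$ such that

$$\|\vartheta^j\|_\infty\le2B\delta(1-2^{-j}),\qquad\sup_K|M-M[\vartheta^j]|\le2^{-j}\delta .$$

By (4.7) we may start with $\vartheta^0=0$. Given $\vartheta^j$, put

$$y(\rho)=R_\rho\big(M(\rho)-M[\vartheta^j](\rho)\big).$$

This function is continuous on $K$ and bounded by $2^{-j}B\delta$. Extend it continuously to $\bar\Delta$ with the same bound. By (4.8),

$$|M(\rho)-M[\vartheta^j+y(\rho)](\rho)|\le2^{-j-2}\delta .$$

By (4.3), the function $\vartheta^{j+1}=\vartheta^j+y(\bar\xi^{\ell_j})$ has the required properties for large $\ell_j$.

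The $\vartheta^j$ converge uniformly to some $\vartheta$. The rates $c^\vartheta$ are admissible and have mobility $M$ on $K$. Each $c^{\vartheta^j}$ has finite range. If $K$ is a point, we may take $\theta^0$ and all the functions $y$ constant, and then $c^\vartheta$ has finite range too. ∎

## 5. Analysis of the Hydrodynamic Limit

### 5.1. Correctors Independent of the Density

**Lemma 5.1.** *Let $c$ be admissible, $K_0\subset\Delta$ compact, and $0<\delta\le1$. There are local functions $f^p$ and cycles $z^p$, linear in $p$, such that the form*

$$\beta^p=c\,(\omega^p+Df^p)-[z^p]$$

*satisfies*

$$\|\beta^p-\omega^{Q(\sigma)p}\|_\sigma\le C\delta|p|\quad(\sigma\in K_0),\qquad\|\beta^p\|_\sigma\le C|p|\quad(\sigma\in\bar\Delta).$$

*The constant $C$ does not depend on $\delta$.*

The independence of $C$ from $\delta$ is needed for Gronwall's lemma below.

*Proof.* It suffices to treat a basis vector $p$. By (4.2) and continuity, we can cover $K_0$ by finitely many open sets $O_j$, inside a fixed compact subset of $\Delta$, and find $f_j,z_j$ such that

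$$\|c(\omega^p+Df_j)-[z_j]-\omega^{Q(\sigma)p}\|_\sigma<\delta\qquad(\sigma\in O_j).$$

Take smooth $\varphi_j\ge0$ supported in $O_j$, with $\sum_j\varphi_j\le1$ and equality on $K_0$. Set

$$f^p=\sum_j\varphi_j(\bar\xi^\ell)f_j,\qquad z^p=\sum_j\varphi_j(\bar\xi^\ell)z_j .$$

For large $\ell$, the bonds of the $z_j$ do not change $\bar\xi^\ell$, so $z^p$ is a cycle.

A bounded translation changes $\bar\xi^\ell$ by $O(1/\ell)$. One exchange changes only $O(\ell^{d-1})$ of its translates, each by $O(\ell^{-d})$. Therefore, uniformly in $\eta$,

$$Df^p=\sum_j\varphi_j(\bar\xi^\ell)Df_j+O(1/\ell),\qquad[z^p]=\sum_j\varphi_j(\bar\xi^\ell)[z_j]+O(1/\ell).$$

By the law of large numbers, for large $\ell$ and all $\sigma\in\bar\Delta$, the form $\beta^p$ is within $\delta$ in $\|\cdot\|_\sigma$ of

$$\sum_j\varphi_j(\sigma)\big(c(\omega^p+Df_j)-[z_j]\big)+\Big(1-\sum_j\varphi_j(\sigma)\Big)c\,\omega^p .$$

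Both estimates follow. ∎

### 5.2. Entropy Estimate

*Proof of Theorem 2.2.* Let $K_0$ be a compact neighborhood of the range of $\rho$ on which $Q$ is Lipschitz, and apply Lemma 5.1. Write $\lambda=\lambda(\rho(t,u))$, $p=\nabla\lambda$ and $q=Q(\rho)p$. Both $p$ and $q$ are $C^1$, and the equation reads

$$\partial_t\rho=\operatorname{div}(\chi(\rho)q). \tag{5.1}$$

We drop the superscript $N$. Constants $C$ do not depend on $\delta$, while the $O$ and $o$ terms as $N\to\infty$ may.

*Step 1: Entropy production.* Define the positive weights

$$\psi_t=\nu_t\exp\Big(N^{-1}\sum_x\tau_xf^{p(t,x/N)}\Big),$$

and put $g=\mu_t/\psi_t$. Then $\tilde H(t)=E_{\mu_t}\log g$ differs from $H(\mu_t|\nu_t)$ by $O(N^{d-1})$. For $b=(x,i)$, set

$$G_b=N\nabla_b\log\psi_t=(\omega^p+Df^p)_b+O(1/N),$$

where $p$ is evaluated at $(t,x/N)$. Let $\mathcal D_b=\sum_\eta\psi_tc_b(\nabla_b\sqrt g)^2$.

We have $g\nabla_b\log g\le\nabla_bg-(\nabla_b\sqrt g)^2$. By (R2),

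$$\sum_\eta\psi_tc_b\nabla_bg=E_{\mu_t}\big[c_b(e^{G_b/N}-1)\big].$$

Expanding the exponential gives

$$\tilde H'\le\sum_b\Big(E_{\mu_t}\big[c_bG_b(N+\tfrac12G_b)\big]-N^2\mathcal D_b\Big)-E_{\mu_t}\sum_x\partial_t\lambda\cdot(\xi_x-\rho)+o(N^d). \tag{5.2}$$

*Step 2: Replacement of the current.* Split $c_bG_b=j_b+r_b$, where

$$j_b=q_i(t,x/N)\cdot(\xi_x-\xi_{x+e_i})+\sum_y\tau_y\big(z^{p(t,y/N)}_{b-y}\big).$$

Since $r_b$ is odd under the exchange $b$,

$$\sum_\eta\psi_tr_b\nabla_bg=-E_{\mu_t}\big[r_b(1+e^{G_b/N})\big].$$

Factor $\nabla_bg$ as a difference of squares and use Young's inequality. With $C_0=1/\min c$, this yields for large $N$

$$E_{\mu_t}\big[r_b(N+\tfrac12G_b)\big]\le N^2\mathcal D_b+C_0E_{\mu_t}r_b^2+O(1/N).$$

The cycles cancel in $\sum_bj_b$, so summation by parts gives

$$N\sum_bj_b=\sum_x\operatorname{div}q\cdot\xi_x+o(N^d).$$

Thus (5.2) becomes

$$\tilde H'\le E_{\mu_t}\sum_x\tau_xW(t,x/N)+o(N^d), \tag{5.3}$$

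where

$$W=\operatorname{div}q\cdot\xi_0-\partial_t\lambda\cdot(\xi_0-\rho)+\tfrac12\sum_i(\omega^q+[z^p])_i(\omega^p+Df^p)_i+C_0\sum_i(\beta^p-\omega^q)_i^2 .$$

This function is continuous in $(t,u,\eta)$. On the torus it is evaluated with the same truncation as the rates.

*Step 3: Equilibrium averages.* By the orthogonality relations of §4.1,

$$E_\sigma W=\Gamma(\sigma)+2C_0\|\beta^p-\omega^q\|_\sigma^2,$$

where

$$\Gamma(\sigma)=\operatorname{div}q\cdot\sigma-\partial_t\lambda\cdot(\sigma-\rho)+q\cdot\chi(\sigma)p .$$

Lemma 5.1 gives $\|\beta^p-\omega^q\|_\sigma\le C(\delta+|\sigma-\rho|)$. On $K_0$ this uses the Lipschitz property of $Q$. Outside $K_0$ it holds because $|\sigma-\rho|$ is bounded below.

Since $\chi(\rho)p=\nabla\rho$, we have $\Gamma(\rho)=\sum_i\partial_i(q_i\cdot\rho)$. To differentiate $\Gamma$, write $\sigma=\nabla P(\alpha)$ and $\chi(\sigma)=\nabla^2P(\alpha)$, where $P(\alpha)=\log(1+\sum_ae^{\alpha_a})$. At $\alpha=\lambda$,

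$$\nabla_\alpha\Gamma=\chi\operatorname{div}q-\chi\,\partial_t\lambda+\sum_i\nabla^3P[q_i,\partial_i\lambda]=\operatorname{div}(\chi q)-\partial_t\rho,$$

which vanishes by (5.1). As $\Gamma$ is a quadratic polynomial in $\sigma$, we conclude that

$$E_\sigma W\le\sum_i\partial_i(q_i\cdot\rho)+C|\sigma-\rho|^2+C\delta^2 . \tag{5.4}$$

The first term has zero integral over $\mathbb T^d$.

*Step 4: One-block replacement.* In the time integral of (5.3), we may replace $\tau_xW$ by $E_\sigma W$ evaluated at $\sigma=\tau_x\bar\xi^k$. The error is $o(N^d)$ as $N\to\infty$ and then $k\to\infty$, uniformly in the upper limit of integration.

This is the one-block estimate [8, 10], whose proof here is as follows. Dissipation of entropy relative to the uniform measure gives

$$\int_0^{t_*}\sum_{b,\eta}(\nabla_b\sqrt{\mu_t})^2\,dt\le CN^{d-2}.$$

So every local limit of the space-time average of $\mu_t$ is invariant under all exchanges. By de Finetti's theorem it is a mixture of the $\pi_\sigma$. For a local function $w$, the law of large numbers then shows that

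$$(2k+1)^{-d}\sum_{|y|_\infty\le k}\tau_yw-E_\sigma w\big|_{\sigma=\bar\xi^k}\to0$$

in $L^1$, uniformly over such mixtures. Finally, $W$ is a uniform limit of finite sums of products $a(t,u)w(\eta)$, with $a$ continuous and $w$ local.

*Step 5: Gronwall's lemma.* Hoeffding's inequality gives a constant $a_0>0$ such that

$$E_{\nu_t}\exp\big(a_0k^d|\tau_x\bar\xi^k-E_{\nu_t}\tau_x\bar\xi^k|^2\big)\le2 .$$

The blocks can be divided into $O(k^d)$ classes of disjoint blocks. Hölder's inequality over these classes and the entropy inequality give

$$E_{\mu_t}\sum_x|\tau_x\bar\xi^k-\rho(t,x/N)|^2\le CH(\mu_t|\nu_t)+Ck^{-d}N^d+o(N^d).$$

Combine this with (5.3), (5.4) and Step 4, and apply Gronwall's lemma. Letting $N\to\infty$ and then $k\to\infty$, we obtain

$$\limsup_N\,\sup_{t\le t_*}N^{-d}H(\mu_t|\nu_t)\le C\delta^2e^{Ct_*}.$$

Since $C$ does not depend on $\delta$, the limit is zero. Under $\nu_t$, deviations of the empirical densities have probability exponentially small in $N^d$. The entropy inequality then gives their convergence under $\mu_t$. ∎

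## 6. Conclusion

This paper characterized the transport coefficients of symmetric nearest-neighbor exchange dynamics. On compact sets of positive densities, continuity, Onsager symmetry and positivity are necessary and sufficient. Each rank-one term of the mobility was produced by a device that performs a collective jump, and concavity of the Green–Kubo formula made it possible to remove the remaining error. Consequently every system (1.1) with a $C^1$ symmetric positive definite mobility is a hydrodynamic limit, for classical solutions with values in a prescribed compact set of positive densities.

Two questions are not addressed here. The first is which behaviors at the boundary of the simplex can be realized. The second is whether the entropy can be prescribed along with the mobility, which would require interacting equilibrium measures.
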